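\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wra}{\rightharpoonup}
\newcommand{\lbar}{\overline}
\newcommand{\bT}{\mathbb{T}}

\begin{document}

\title{A short proof of the homogenization of Wasserstein gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gao and Yip on passing to the limit in the energy dissipation inequality (EDI) of a Fokker--Planck equation with oscillatory energy and medium. Along a solution, each of the two dissipation integrals equals half of the drop in energy, so only the energy has to be followed. Its convergence comes from a two-scale expansion and the maximum principle. The proof uses no $\Gamma$-convergence and no uniform estimate on derivatives of the solutions. It also gives more: the lower bounds become limits, uniformly in time, and the smoothness requirements on the initial data disappear.
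\end{abstract}

\maketitle

\section{Introduction}

Optimal transport turns a cost for moving points into a distance between probability measures \cite{Vil}. If moving with velocity $v$ at the point $x$ costs $\la B_\eps(x)v,v\ra$ per unit time, the Benamou--Brenier formula \cite{BB} leads to a Wasserstein distance $W_\eps$ adapted to the medium $B_\eps$. In the formalism of \textsc{Jordan--Kinderlehrer--Otto} \cite{JKO} and \textsc{Otto} \cite{Otto}, the $W_\eps$-gradient flow of the relative entropy $E_\eps$ with respect to a density $\pi_\eps$ is
\begin{equation}\label{epsGF}
\pt_t\rho^\eps_t=\nabla\cdot\Big(\rho^\eps_tB_\eps^{-1}\nabla\log\frac{\rho^\eps_t}{\pi_\eps}\Big).
\end{equation}
Its gradient-flow structure is expressed by the energy dissipation inequality (EDI)
\begin{equation}\label{EDI}
E_\eps(\rho^\eps_t)+\int_0^t\Big[\psi_\eps(\rho^\eps_\tau,\pt_\tau\rho^\eps_\tau)
+\psi^*_\eps\Big(\rho^\eps_\tau,-\frac{\delta E_\eps}{\delta\rho}(\rho^\eps_\tau)\Big)\Big]\ud\tau\le E_\eps(\rho^\eps_0),
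\end{equation}
where $\psi_\eps$ and $\psi_\eps^*$ are dual quadratic dissipation functionals.

Suppose that $B_\eps$ and $\pi_\eps$ oscillate with period $\eps$. \textsc{Gao and Yip} \cite[Theorem 4.1]{GY} proved that, as $\eps\to0$, each of the three terms on the left of \eqref{EDI} is bounded from below by its counterpart for an effective energy and an effective medium. Following the scheme of \textsc{Sandier and Serfaty} \cite{SS}, they treat the three terms separately. They first obtain compactness from uniform estimates on $\rho^\eps/\pi_\eps$ and on its time derivative. They then use the $\Gamma$-convergence theorem for periodic Dirichlet integrals, a piecewise construction of recovery sequences with equi-integrable energy densities, and a lower semicontinuity theorem for time integrals \cite{St}.

The purpose of this paper is to prove the same theorem without any of these steps. We run the scheme in the opposite direction. Along a solution the two dissipation terms in \eqref{EDI} are equal, and \eqref{EDI} is an equality. The same holds for the effective flow. Hence \textit{both dissipation integrals converge as soon as the energy does}. The energy contains no derivatives, so it suffices to show that $\rho^\eps/\pi_\eps$ converges in $L^2$. For smooth data this follows from one computation and the maximum principle, and general data are reached by $L^2$-contraction.

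We mention some related work and the origin of our tools. The method of \cite{GY} was recently extended to McKean--Vlasov equations in \cite{GY2}, again through $\Gamma$-convergence. \textsc{Deng, Gao and Wang} \cite{DGW} homogenize two time discretizations of \eqref{epsGF} for uniformly convergent potentials. They find that a weighted $L^2$ scheme recovers the effective equation, while the Wasserstein scheme in general does not. The tools used here are all classical. Justifying an expansion with two correctors by the maximum principle is the method of \textsc{Bensoussan, Lions and Papanicolaou} \cite{BLP}; see also \cite{PS}, and \cite{DP} for diffusions in multiscale potentials. The expansion for \eqref{epsGF} is carried out formally in \cite[Appendix A]{GY}. Passing from generators to semigroups by density is the Trotter--Kurtz argument \cite{Ku}. The use of strict convexity to improve weak convergence is in the spirit of \cite{Vis}, and the equality of the two dissipation terms is a standard property of gradient flows \cite{AGS}. Our contribution is the observation that these elementary facts already give the whole theorem, in a stronger form.

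Section \ref{sec2} describes the two gradient flows and the assumptions. Section \ref{sec3} proves the convergence of solutions. Section \ref{sec4} states and proves the main result, Theorem \ref{thm1}. Appendix \ref{app}, which is not needed for the theorem, treats densities that do not solve \eqref{epsGF}.

\section{The $\eps$-system and the effective gradient flow}\label{sec2}

We work on $\Omega=\bT^n=\mathbb R^n/\mathbb Z^n$. For a function $h(x,y)$ on $\Omega\times\bT^n$, possibly depending also on time, we write $h_\eps(x)=h(x,x/\eps)$. The parameter $\eps$ tends to zero with $1/\eps\in\mathbb N$, so that $h_\eps$ is a function on the torus; this convention is implicit in \cite{GY}. For continuous $h$ we have the Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
h_\eps\wra\int_{\bT^n}h(\cdot,y)\ud y\quad\text{weakly-$*$ in }L^\infty(\Omega).
\end{equation}
A subscript $t$ or $\tau$ denotes a time slice, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

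\subsection{The $\eps$-gradient flow in EDI form}
Let $B=B(y)$ be a smooth field of symmetric positive definite matrices, and let $\pi=\pi(x,y)$ be smooth and positive. The functionals in \eqref{EDI} are
\begin{gather}
E_\eps(\rho)=\int_\Omega\rho\log\frac{\rho}{\pi_\eps}\ud x,\qquad
\psi^*_\eps(\rho,\xi)=\frac12\int_\Omega\la\nabla\xi,B_\eps^{-1}\nabla\xi\ra\rho\ud x,\label{defE}\\
\psi_\eps(\rho,s)=\psi_\eps^*(\rho,v),\quad\text{where } s=-\nabla\cdot(\rho B_\eps^{-1}\nabla v),\label{defpsi}
\end{gather}
and $\frac{\delta E_\eps}{\delta\rho}(\rho)=1+\log(\rho/\pi_\eps)$. As in \cite{GY}, put $D=\pi B^{-1}$ and $f^\eps=\rho^\eps/\pi_\eps$. Then \eqref{epsGF} becomes
\begin{equation}\label{epsf}
\pt_tf^\eps=L_\eps f^\eps:=\frac1{\pi_\eps}\nabla\cdot(D_\eps\nabla f^\eps).
\end{equation}

\subsection{Two facts on linear equations}
We use the following textbook facts about equations with smooth coefficients on a torus; cf.\ \cite[Chapters 6, 7]{Ev} and \cite{Gr}. Neither involves a limit in $\eps$.

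\begin{enumerate}[(F1)]
\item If $h(t,x,y)$ is smooth and has zero mean in $y$, then $\nabla_y\cdot(D\nabla_yv)=h$ has a unique solution $v$ with zero mean in $y$, and $v$ is smooth in all variables. Indeed, for each $k\geq0$ the operator is an isomorphism between the mean-zero subspaces of $H^{k+2}(\bT^n)$ and $H^k(\bT^n)$. It depends smoothly on $x$, and hence so does its inverse.

\item Let $L=\mu^{-1}\nabla\cdot(a\nabla\,\cdot\,)$ on $\Omega$, with $\mu$ smooth and positive and $a$ smooth, symmetric and positive definite. For $g\in L^2(\Omega)$, the equation $\pt_tu=Lu$ with $u_0=g$ has a unique solution $u_t=e^{tL}g$ in $C([0,\infty);L^2(\Omega))$. It is smooth for $t>0$, and smooth up to $t=0$ if $g$ is smooth. It conserves $\int_\Omega\mu u_t\ud x$. The maximum principle holds: $m\le g\le M$ implies $m\le u_t\le M$, and every smooth $z$ on $[0,T]\times\Omega$ satisfies
\begin{equation}\label{maxp}
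\|z_t\|_\infty\le\|z_0\|_\infty+T\sup_{[0,T]\times\Omega}|\pt_tz-Lz|,\qquad 0\le t\le T.
\end{equation}
\end{enumerate}

\subsection{The effective gradient flow}
For $p\in\mathbb R^n$, let $w_p(x,y)$ be the mean-zero solution of the cell problem, given by (F1), and define a matrix $A(x)$ by
\begin{equation}\label{cell}
\nabla_y\cdot\big(D(p+\nabla_yw_p)\big)=0,\qquad A(x)p=\int_{\bT^n}D(p+\nabla_yw_p)\ud y.
\end{equation}
Note that $w_p$ is linear in $p$. Testing the cell problem with $w_q$ gives
\begin{equation}\label{quad}
\la q,Ap\ra=\int_{\bT^n}\la q+\nabla_yw_q,D(p+\nabla_yw_p)\ra\ud y.
\end{equation}
Since $p+\nabla_yw_p$ has mean $p$, the smooth matrix $A$ is symmetric and positive definite. It is the matrix $\lbar D+\lbar G$ of \cite{GY}. Set
\[
\lbar\pi(x)=\int_{\bT^n}\pi(x,y)\ud y,\qquad \lbar B=\lbar\pi A^{-1},
\]
and define $\lbar E,\psi^*,\psi$ by \eqref{defE}--\eqref{defpsi} with $(\lbar\pi,\lbar B)$ in place of $(\pi_\eps,B_\eps)$. The effective gradient flow is
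\begin{equation}\label{0GF}
\pt_t\rho_t=\nabla\cdot\Big(\rho_t\lbar B^{-1}\nabla\log\frac{\rho_t}{\lbar\pi}\Big).
\end{equation}
In terms of $f=\rho/\lbar\pi$, it reads $\pt_tf=\lbar Lf:=\lbar\pi^{-1}\nabla\cdot(A\nabla f)$.

\subsection{Assumptions and main result}\label{ass}
Besides the conditions on $B$ and $\pi$ above, we make only the standing assumptions of \cite[Section 2.4]{GY} on the initial data.
\begin{enumerate}[(i)]
\item The $\rho_0^\eps$ are probability densities, bounded from above and away from zero uniformly in $\eps$. Equivalently, $0<m\le f_0^\eps\le M$ for some constants $m$ and $M$.
\item They are well prepared: there is a density $\rho_0$ such that
\begin{equation}\label{wp}
\rho_0^\eps\wra\rho_0\quad\text{and}\quad E_\eps(\rho_0^\eps)\to\lbar E(\rho_0).
\end{equation}
\end{enumerate}
By (i), weak convergence of $\rho_0^\eps$ in the sense of measures and in $L^2(\Omega)$ are the same. Passing to the weak limit in $m\pi_\eps\le\rho_0^\eps\le M\pi_\eps$ shows that $f_0:=\rho_0/\lbar\pi$ also lies between $m$ and $M$.

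From now on $T>0$ is fixed, and
\[
f_t^\eps=e^{tL_\eps}f_0^\eps,\quad\rho_t^\eps=\pi_\eps f_t^\eps,\qquad f_t=e^{t\lbar L}f_0,\quad\rho_t=\lbar\pi f_t.
\]
Thus $\rho^\eps$ and $\rho$ are the solutions of \eqref{epsGF} and \eqref{0GF}. By (F2), they are probability densities at all times, and $m\le f^\eps,f\le M$. Our main result, Theorem \ref{thm1}, says that $\rho^\eps$ converges to $\rho$ and that each term of \eqref{EDI} converges to the corresponding effective term.

\section{Convergence of solutions}\label{sec3}

The first lemma contains all the homogenization that we need.

\begin{lem}\label{lem.exp}
For every smooth $u$ on $[0,T]\times\Omega$, there are smooth functions $u^\eps$ and a constant $C$ independent of $\eps$ such that
\begin{equation}\label{corr}
|u^\eps-u|+|\pt_tu^\eps-\pt_tu|+|L_\eps u^\eps-\lbar Lu|\le C\eps\quad\text{on }[0,T]\times\Omega.
\end{equation}
\end{lem}

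\begin{proof}
Let $\chi=\sum_iw_{e_i}\pt_{x_i}u$ and $\sigma=D(\nabla u+\nabla_y\chi)$. By \eqref{cell}, $\nabla_y\cdot\sigma=0$ and $\int\sigma\ud y=A\nabla u$. Hence $\pi\lbar Lu-\nabla_x\cdot\sigma$ has zero mean in $y$. So does $\nabla_y\cdot(D\nabla_x\chi)$. By (F1), there is therefore a smooth $\zeta(t,x,y)$ such that $\theta=D(\nabla_x\chi+\nabla_y\zeta)$ satisfies
\[
\nabla_y\cdot\theta=\pi\lbar Lu-\nabla_x\cdot\sigma.
\]
Put $u^\eps=u+\eps\chi_\eps+\eps^2\zeta_\eps$. The first two terms of \eqref{corr} are clearly $O(\eps)$. The rule $\nabla(h_\eps)=(\nabla_xh+\eps^{-1}\nabla_yh)_\eps$ gives $D_\eps\nabla u^\eps=(\sigma+\eps\theta+\eps^2D\nabla_x\zeta)_\eps$. Applying it once more,
\[
\pi_\eps L_\eps u^\eps=\big(\eps^{-1}\nabla_y\cdot\sigma+\nabla_x\cdot\sigma+\nabla_y\cdot\theta\big)_\eps+O(\eps)=\pi_\eps\lbar Lu+O(\eps).
\]
The remainder is uniform because all the functions involved are smooth on a compact set. Dividing by $\pi_\eps\geq\min\pi>0$ completes the proof.
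\end{proof}

We write $\Phi(r)=r\log r$, so that $E_\eps(\rho_t^\eps)=\int_\Omega\pi_\eps\Phi(f_t^\eps)\ud x$ and $\lbar E(\rho_t)=\int_\Omega\lbar\pi\,\Phi(f_t)\ud x$.

\begin{lem}\label{lem.conv}
As $\eps\to0$, we have $\sup_{0\le t\le T}\|f_t^\eps-f_t\|_2\to0$.
\end{lem}

\begin{proof}
First consider $t=0$. Since $\Phi''\ge1/M$ on $[m,M]$, Taylor's formula at $f_0$ gives
\[
\frac1{2M}\int_\Omega\pi_\eps(f_0^\eps-f_0)^2\ud x\le E_\eps(\rho_0^\eps)-\int_\Omega\pi_\eps\Phi(f_0)\ud x-\int_\Omega\Phi'(f_0)(\rho_0^\eps-\pi_\eps f_0)\ud x.
\]
By \eqref{wp} and \eqref{RL}, the right side tends to $\lbar E(\rho_0)-\lbar E(\rho_0)-0=0$. Hence $f_0^\eps\to f_0$ in $L^2(\Omega)$.

Next let $g$ be smooth, and apply Lemma \ref{lem.exp} to $u_t=e^{t\lbar L}g$. Since $\pt_tu=\lbar Lu$, the function $z_t=e^{tL_\eps}g-u_t^\eps$ satisfies $|z_0|\le C\eps$ and $|\pt_tz-L_\eps z|\le C\eps$. By \eqref{maxp} and \eqref{corr},
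\[
\|e^{tL_\eps}g-e^{t\lbar L}g\|_\infty\le(2+T)C\eps,\qquad 0\le t\le T,
\]
where $C$ depends on $g$ but not on $\eps$.

Finally, any solution as in (F2) satisfies $\frac{\mathrm d}{\mathrm dt}\int\mu u_t^2\ud x=-2\int\la\nabla u_t,a\nabla u_t\ra\ud x\le0$ for $t>0$. So $e^{tL_\eps}$ and $e^{t\lbar L}$ have norm at most $K=(\max\pi/\min\pi)^{1/2}$ on $L^2(\Omega)$. Therefore
\[
\sup_{0\le t\le T}\|f_t^\eps-f_t\|_2\le K\|f_0^\eps-g\|_2+(2+T)C\eps+K\|g-f_0\|_2.
\]
Let $\eps\to0$, and then let $g\to f_0$ in $L^2(\Omega)$.
\end{proof}

\section{Passing to the limit in the EDI}\label{sec4}

Below, $W_2$ is the standard quadratic Wasserstein distance on $\Omega$.

\begin{thm}\label{thm1}
Under the assumptions of Section \ref{ass}, the solution $\rho$ of \eqref{0GF} belongs to $C([0,T];L^2(\Omega))$. As $\eps\to0$, the following limits hold uniformly in $t\in[0,T]$:
\begin{align}
W_2(\rho_t^\eps,\rho_t)&\longrightarrow0,\label{c1}\\
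E_\eps(\rho_t^\eps)&\longrightarrow\lbar E(\rho_t),\label{c2}\\
\int_0^t\psi_\eps^*\Big(\rho_\tau^\eps,-\frac{\delta E_\eps}{\delta\rho}(\rho_\tau^\eps)\Big)\ud\tau&\longrightarrow\int_0^t\psi^*\Big(\rho_\tau,-\frac{\delta\lbar E}{\delta\rho}(\rho_\tau)\Big)\ud\tau,\label{c3}\\
\int_0^t\psi_\eps(\rho_\tau^\eps,\pt_\tau\rho_\tau^\eps)\ud\tau&\longrightarrow\int_0^t\psi(\rho_\tau,\pt_\tau\rho_\tau)\ud\tau.\label{c4}
\end{align}
Moreover, $\rho$ satisfies the EDI of $(\lbar E,\psi,\psi^*)$ with equality.
\end{thm}

\begin{proof}[Proof of \eqref{c1} and \eqref{c2}]
By (F2), $f$ and $\rho=\lbar\pi f$ belong to $C([0,T];L^2(\Omega))$. Since $\Phi$ is Lipschitz on $[m,M]$, the map $t\mapsto\lbar E(\rho_t)$ is continuous. So is $t\mapsto\rho_t$ with respect to $W_2$, because on the compact space $\Omega$ this distance metrizes weak convergence of probability measures \cite[Theorem 6.9]{Vil}. It therefore suffices to show that
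\[
\rho^\eps_{t_\eps}\wra\rho_t\quad\text{and}\quad E_\eps(\rho^\eps_{t_\eps})\to\lbar E(\rho_t)
\]
whenever $t_\eps\to t$ in $[0,T]$ along a sequence $\eps\to0$. By Lemma \ref{lem.conv}, $f^\eps_{t_\eps}\to f_t$ in $L^2(\Omega)$, and hence also $\Phi(f^\eps_{t_\eps})\to\Phi(f_t)$ in $L^2(\Omega)$. Multiplying these strongly convergent sequences by $\pi_\eps\wra\lbar\pi$ gives both claims.
\end{proof}

\begin{proof}[Proof of \eqref{c3}, \eqref{c4} and the limiting EDI]
For $\tau>0$, the function $\xi_\tau=-\frac{\delta E_\eps}{\delta\rho}(\rho_\tau^\eps)=-1-\log f_\tau^\eps$ is smooth, and \eqref{epsGF} says that
\[
\pt_\tau\rho_\tau^\eps=-\nabla\cdot(\rho_\tau^\eps B_\eps^{-1}\nabla\xi_\tau).
\]
By the definition \eqref{defpsi} and an integration by parts,
\[
\psi_\eps(\rho_\tau^\eps,\pt_\tau\rho_\tau^\eps)=\psi_\eps^*(\rho_\tau^\eps,\xi_\tau)=\frac12\int_\Omega\xi_\tau\,\pt_\tau\rho_\tau^\eps\ud x=-\frac12\frac{\mathrm d}{\mathrm d\tau}E_\eps(\rho_\tau^\eps).
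\]
Integrate over $[t_0,t]$ and let $t_0\downarrow0$. The integrands are nonnegative, and the energy is continuous at $\tau=0$ because $f^\eps\in C([0,T];L^2(\Omega))$ takes values in $[m,M]$. We obtain
\begin{equation}\label{half}
\int_0^t\psi_\eps(\rho_\tau^\eps,\pt_\tau\rho_\tau^\eps)\ud\tau=\int_0^t\psi_\eps^*\Big(\rho_\tau^\eps,-\frac{\delta E_\eps}{\delta\rho}(\rho_\tau^\eps)\Big)\ud\tau=\frac{E_\eps(\rho_0^\eps)-E_\eps(\rho_t^\eps)}2.
\end{equation}
The same computation, with $(\lbar\pi,\lbar B)$ in place of $(\pi_\eps,B_\eps)$, gives
\begin{equation}\label{half0}
\int_0^t\psi(\rho_\tau,\pt_\tau\rho_\tau)\ud\tau=\int_0^t\psi^*\Big(\rho_\tau,-\frac{\delta\lbar E}{\delta\rho}(\rho_\tau)\Big)\ud\tau=\frac{\lbar E(\rho_0)-\lbar E(\rho_t)}2.
\end{equation}
Adding the two integrals in \eqref{half0} gives the limiting EDI with equality. By \eqref{c2}, the right side of \eqref{half} converges uniformly to that of \eqref{half0}. This proves \eqref{c3} and \eqref{c4}.
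\end{proof}

\begin{rem}
Theorem \ref{thm1} contains \cite[Theorem 4.1]{GY}. That theorem asserts \eqref{c1} along a subsequence, with a limit in $C([0,T];L^2(\Omega))$, and the $\liminf$ inequalities corresponding to \eqref{c2}--\eqref{c4}, the first of them for a.e.\ $t$. It assumes in addition that $f_0^\eps$ and $\pt_tf^\eps|_{t=0}$ are bounded in $H^1(\Omega)$ uniformly in $\eps$; these are the conditions $A_0,B_0,C_0,D_0<\infty$ of \cite[Lemma 3.5]{GY}. We have used none of them.
\end{rem}

\section{Conclusion}

For the linear Fokker--Planck equation, the convergence of every term in the EDI reduces, through \eqref{half}, to the $L^2$-convergence of $\rho^\eps/\pi_\eps$. The latter follows from Lemma \ref{lem.exp} and the maximum principle. The reduction uses only the chain rule and the quadratic form of the dissipation. Section \ref{sec3}, on the other hand, uses linearity, and we make no claim about the nonlinear equations of \cite{GY2}.

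\appendix

\section{Lower bounds for arbitrary sequences}\label{app}

Theorem \ref{thm1}, like the theorem of \cite{GY}, concerns solutions. The proof in \cite{GY} passes through two time-independent inequalities that do not require the equation. We show that Lemma \ref{lem.exp} gives these as well. The device of inserting a test function in a dual formula is standard; see for example \cite{LMPR}.

\begin{prop}
Let $f^\eps$ be any functions on $\Omega$ with $m\le f^\eps\le M$ and $f^\eps\to f$ in $L^2(\Omega)$. Put $\rho^\eps=\pi_\eps f^\eps$ and $\rho=\lbar\pi f$.
\begin{enumerate}[(i)]
\item If $s^\eps\wra s$ in $L^2(\Omega)$ and $\int_\Omega s^\eps\ud x=0$, then $\liminf_{\eps\to0}\psi_\eps(\rho^\eps,s^\eps)\ge\psi(\rho,s)$.
\item If $f^\eps,f\in H^1(\Omega)$, then $\liminf_{\eps\to0}\psi_\eps^*(\rho^\eps,-\log f^\eps)\ge\psi^*(\rho,-\log f)$.
\end{enumerate}
\end{prop}

\begin{proof}
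In case (i), let $v^\eps,v\in H^1(\Omega)$ be the potentials of $s^\eps$ and $s$, as in \eqref{defpsi}. In case (ii), let $v^\eps=-\log f^\eps$ and $v=-\log f$. In both cases the claim is that $\liminf\psi_\eps^*(\rho^\eps,v^\eps)\ge\psi^*(\rho,v)$.

Take a smooth $u=u(x)$ and the functions $u^\eps$ of Lemma \ref{lem.exp}, which are then independent of $t$. Expanding $\psi_\eps^*(\rho^\eps,v^\eps-u^\eps)\ge0$ gives
\[
\psi_\eps^*(\rho^\eps,v^\eps)\ge\int_\Omega\la\nabla v^\eps,B_\eps^{-1}\nabla u^\eps\ra\rho^\eps\ud x-\psi_\eps^*(\rho^\eps,u^\eps).
\]
The integral equals $\int s^\eps u^\eps\ud x$ in case (i) and $\int\rho^\eps L_\eps u^\eps\ud x$ in case (ii). By \eqref{corr}, it tends to $\int su\ud x$ or $\int\rho\lbar Lu\ud x$, respectively. In both cases this limit is $\int\la\nabla v,\lbar B^{-1}\nabla u\ra\rho\ud x$. Since $\nabla u^\eps=(\nabla u+\nabla_y\chi)_\eps+O(\eps)$, \eqref{RL} and \eqref{quad} give
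\[
\psi_\eps^*(\rho^\eps,u^\eps)=\frac12\int_\Omega f^\eps\la\nabla u^\eps,D_\eps\nabla u^\eps\ra\ud x\longrightarrow\frac12\int_\Omega f\la\nabla u,A\nabla u\ra\ud x=\psi^*(\rho,u).
\]
Hence $\liminf\psi_\eps^*(\rho^\eps,v^\eps)\ge\psi^*(\rho,v)-\psi^*(\rho,v-u)$. Now let $u\to v$ in $H^1(\Omega)$.
\end{proof}

\end{document}
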